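\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,slashed}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\pt}{\partial_t}
\newcommand{\ep}{\epsilon}
\newcommand{\cf}{\mathfrak{c}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dat}{\mathbf{d}}
\newcommand{\Deltas}{\slashed{\Delta}}
\newcommand{\Av}{\operatorname{Av}}

\begin{document}

\title[A short proof of generically sharp decay]{A short proof of generically sharp decay for a weak null wave system}
\author{Claude}
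\date{Autonomous unpublished manuscript}

\begin{abstract}
Dong, Ma, Ma and Yuan found the leading late-time behavior of small solutions to a semilinear weak null model of the Einstein equations, and showed that the leading coefficients are generically nonzero. We give a short and self-contained proof of their theorem. The solution is constructed by one contraction, with the Lorentz vector fields as the only commutators. The strong Huygens principle supplies decay in retarded time, and one transport identity yields the asymptotics in all the regions. Genericity follows from the Lipschitz bound of the contraction. The proof requires two fewer derivatives of the data.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}
Let $-\Box=\pt^2-\Delta$ on $\R^{1+3}$ and $r=|x|$. We study the system
\begin{equation}\label{eq:main}
-\Box\phi=(\pt\psi)^2,\qquad -\Box\psi=Q_0(\phi,\phi):=-(\pt\phi)^2+|\nabla\phi|^2
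\end{equation}
in $\MM=\{t\ge\sqrt{1+r^2}\}$, with data on the hyperboloid $\HH_1=\partial\MM$:
\begin{equation}\label{eq:data}
(\phi,\pt\phi,\psi,\pt\psi)(\sqrt{1+r^2},x)=\dat(x)=(\phi_0,\phi_1,\psi_0,\psi_1)(x).
\end{equation}
With $\|\cdot\|$ the norm of $L^2(\R^3)$, the size of the data is measured by
\[
\|\dat\|_{(N)}=\|\langle x\rangle^{N+2}\partial_x^{\le N+1}(\phi_0,\psi_0)\|+\|\langle x\rangle^{N+2}\partial_x^{\le N}(\phi_1,\psi_1)\|.
\]
As in \cite{DMMY}, we put $\bar\psi=\psi+\frac12\phi^2$. Since $\Box(\frac12\phi^2)=\phi\Box\phi+Q_0(\phi,\phi)$, the system \eqref{eq:main} is equivalent to
\begin{equation}\label{eq:new}
-\Box\phi=p^2,\qquad -\Box\bar\psi=\phi p^2,\qquad\text{where}\quad p:=\pt\psi=\pt\bar\psi-\phi\,\pt\phi.
\end{equation}

We use the coordinates $u=t-r$, $v=t+r$ and $\omega=x/r$. The spherical mean of $f$ is written $f_{\ell=0}$, and $f(u,+\infty,\omega)$ is the limit of $f$ as $v\to+\infty$. The leading profiles are
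\[
\phi_L=\frac{\ln v-\ln u}{r},\qquad \psi_L=\frac1r\Big(\frac{\ln u}{u}-\frac{\ln v}{v}\Big),
\]
and their coefficients are
\begin{equation}\label{eq:coeff}
\begin{aligned}
\cf_3(\omega)&=\frac12\int_0^{\infty}\big(\pt(r\psi)\big)^2(u,+\infty,\omega)\dd u, & \cf_1&=(\cf_3)_{\ell=0},\\
\cf_4(\omega)&=\int_0^{\infty}\Big(\frac{r\phi}{\ln v}\big(\pt(r\psi)\big)^2\Big)(u,+\infty,\omega)\dd u, & \cf_2&=(\cf_4)_{\ell=0}.
\end{aligned}
\end{equation}

\begin{definition}
For a fixed $0<\delta\le\frac14$, set
\[
\mathrm{I}=\MM\cap\{r\le\tfrac12u^{1-\delta}\},\qquad \mathrm{II}=\MM\cap\{r\ge\tfrac12\exp(u^\delta)\}.
\]
\end{definition}

\begin{theorem}\label{thm:main}
There is $\ep_0>0$ with the following property. Let $N\ge4$, $0<\ep<\ep_0$ and $\|\dat\|_{(N)}<\ep$. Then \eqref{eq:main}--\eqref{eq:data} has a global solution $(\phi,\psi)\in C^2(\MM)$. The quantities \eqref{eq:coeff} are well defined, $\cf_4=\cf_3^2$, and the following estimates hold for $u\ge2$.
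\begin{description}
\item[(i) Region $\mathrm{I}$]
\[
|\phi-\cf_1\phi_L|\lesssim\ep u^{-\delta}\phi_L,\qquad |\psi-\cf_2\psi_L|\lesssim\ep(uv)^{-1}.
\]
\item[(ii) Region $\mathrm{II}$]
\begin{gather*}
|\phi-\cf_3\phi_L|\lesssim\ep u^{-\delta}\phi_L,\\
\big|\bar\psi-r^{-1}(r\psi)(u,+\infty,\omega)+\cf_4r^{-1}v^{-1}\ln v\big|\lesssim\ep r^{-1}v^{-1}u^{-\delta/4}\ln v.
\end{gather*}
\item[(iii) Zeroth-order mode] For all $r\ge0$,
\begin{gather*}
|\phi_{\ell=0}-\cf_1\phi_L|\lesssim\ep u^{-1/4}\phi_L,\\
|\bar\psi_{\ell=0}-\cf_2\psi_L|+|\psi_{\ell=0}-\cf_2\psi_L|\lesssim\ep(uv)^{-1}.
\end{gather*}
\end{description}
Moreover, for all $\dat$ in an open and dense subset of the ball $\{\|\dat\|_{(N)}<\ep\}$, we have $\cf_1>0$, $\cf_2>0$, and $\cf_3(\omega),\cf_4(\omega)>0$ for some $\omega\in\mathbb S^2$.
\end{theorem}

\begin{remark}
Theorem \ref{thm:main} contains the main theorem of Dong, Ma, Ma and Yuan \cite[Theorem 1.1]{DMMY}. That theorem assumes $N\ge6$, has the relative error $(\ln u)^{-1}$ for $\phi$, and estimates $\psi_{\ell=0}$ only outside the zone $\frac12u^{1-\delta}<r<\frac12u^{1+\delta}$. Our error $\ep(uv)^{-1}$ is written there as $\ep\psi_L/\ln u$. The two are comparable for $u\ge3$, because
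\begin{equation}\label{eq:psiL}
2(\ln u-1)\le uv\,\psi_L\le2\ln u
\end{equation}
by \eqref{eq:av} and \eqref{eq:profiles} below. For $2\le u<e$ the function $\psi_L$ is negative near $r=0$, so on $2\le u\le3$ the error in \cite{DMMY} has to be read as $\ep(uv)^{-1}$. The further theorems of \cite{DMMY}, on higher modes and on energy growth, are not treated here.
\end{remark}

\subsection{Relevant literature}
Small data global existence under the null condition is due to Klainerman \cite{K86} and Christodoulou \cite{C86}. Lindblad and Rodnianski \cite{LR} introduced the weak null condition for the Einstein equations in wave coordinates, of which \eqref{eq:main} is a model. For asymptotics under conditions of this type, see Alinhac \cite{A06}, Katayama \cite{Kat}, Deng--Pusateri \cite{DP} and Yu \cite{Yu}. The logarithmic term created by a source concentrated near the light cone is described by Lindblad \cite{L17} and Lindblad--Schlue \cite{LS}. Luk and Oh \cite{LO} developed a general theory of late-time tails, and generic sharpness under the null condition was proved in \cite{DMMY0}.

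The closest work is \cite{DMMY}, which contains the only earlier proof known to us. We take from it the unknown $\bar\psi$, which is a variant of Nirenberg's substitution for $Q_0$, and the method of integrating the equations for $r\phi$ and $r\bar\psi$ along null rays. It is also observed there that the limit of $r\phi/\ln v$ is a primitive of a multiple of $(\pt(r\psi))^2$, which reduces genericity to $\cf_1\neq0$. No result of \cite{DMMY} is used below.

Our linear tools are classical. The Sobolev inequality on hyperboloids goes back to Klainerman \cite{K85}; see also LeFloch--Ma \cite{LM}. Commuting only with Lorentz fields, and calculating with weights adapted to them, follows Wong \cite{W} and Abbrescia--Wong \cite{AW}. A monotone function of $u$ in the energy multiplier is Alinhac's ghost weight \cite{A01}, and comparison with radial solutions is John's method \cite{J}.

\subsection{Major difficulties and key ideas}
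The proof in \cite{DMMY} starts from an energy bootstrap with all eleven Klainerman fields and improves the decay in several rounds. It then derives the asymptotics through separate lemmas in several subregions. Genericity is proved by contradiction, using forward and backward energy estimates for nonradiating solutions. Three observations replace these steps.

First, nearly optimal decay of $p$ is unnecessary. The bound $|p|\lesssim\ep v^{-1}(1+u)^{-3/4}$ is enough, and the energy estimate already gives it with $1/2$ in place of $3/4$. The cubic source $\phi p^2$ has a factor $t^{-1/4}$ to spare, which the strong Huygens principle converts into the missing factor $(1+u)^{-1/4}$. We therefore need no conformal energy, no null form estimate, and no commutation with scaling or translations.

Second, we approximate the source $p^2$ once, uniformly in $\MM$, by its limit at null infinity. One integration in $u$ gives formulas for $\partial_v(r\phi)$ and $\partial_v(r\bar\psi)$ that hold in all of $\MM$. Statements (i)--(iii) follow by integrating these two formulas in $v$.

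Third, the solution differs from a free wave by a map with Lipschitz constant $O(\ep)$. Adding the data of one explicit free wave therefore makes any nonradiating solution radiate.

\subsection{Organization}
Section \ref{sec:pre} contains the linear estimates, the construction of the solution and its upper bounds. Statements (i)--(iii) are proved in Section \ref{sec:precise}, and genericity in Section \ref{sec:generic}.

\section{Preliminaries and almost sharp decay estimates}\label{sec:pre}

\subsection{Notation and conventions}
Implicit constants are absolute, except that in Regions $\mathrm I$ and $\mathrm{II}$ they may depend on $\delta$. Let $s=\sqrt{t^2-r^2}$, let $\HH_s$ be the level sets of $s$, and put $\sigma=1+s^2/t$. On $\MM$ we have
\[
1\le s\le t\le v\le2t,\qquad s^2=uv,\qquad \sigma\simeq1+u\lesssim v.
\]
We parametrize $\HH_s$ by $x\in\R^3$ and give it the measure $\mathrm dx$.

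The letter $Z$ stands for any of the six fields $L_i=x_i\pt+t\partial_i$ and $\Omega_{ij}=x_i\partial_j-x_j\partial_i$. We write $Z^I$ for a product of $|I|$ of them, and $|Z^{\le k}f|=\sum_{|I|\le k}|Z^If|$. These fields are tangent to $\HH_s$ and commute with $\Box$. With $\partial=(\pt,\nabla)$, the commutators $[Z,\partial]$ are translations, so
\[
|Z^{\le k}\partial f|\simeq\sum_{|I|\le k}|\partial Z^If|.
\]
The derivative in $x_i$ along $\HH_s$ is $\underline\partial_i=t^{-1}L_i$. Since $t\,\Omega_{ij}=x_iL_j-x_jL_i$, and the spherical Laplacian is $\Deltas=\sum_{i<j}\Omega_{ij}^2$, we have
\begin{equation}\label{eq:angular}
|r^{-1}\Deltas f|\lesssim t^{-1}|Z^{\le2}f|,\qquad |f-f_{\ell=0}|\lesssim\frac rt\sup_{\omega\in\mathbb S^2}|Z^{\le1}f|.
\end{equation}

Let $\Av_{[a,b]}$ be the average over $y\in[a,b]$. For $0<a\le b$, direct integration and the Cauchy--Schwarz inequality give
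\begin{equation}\label{eq:av}
\begin{gathered}
\Av_{[a,b]}\frac1{y^2}=\frac1{ab},\qquad \frac1b\le\Av_{[a,b]}\frac1y\le\frac1{\sqrt{ab}},\\
\frac{\ln a}{ab}\le\Av_{[a,b]}\frac{\ln y}{y^2}\le\frac{1+\ln a}{ab}.
\end{gathered}
\end{equation}
As $v-u=2r$, the profiles are themselves averages:
\begin{equation}\label{eq:profiles}
\phi_L=2\Av_{[u,v]}\frac1y,\qquad \psi_L=2\Av_{[u,v]}\frac{\ln y-1}{y^2}.
\end{equation}

\subsection{Elementary analytic estimates}
We work with the norm
\[
\|g\|_s=\big\|t^{-3/2}|Z^{\le4}g|\big\|_{L^2(\HH_s)}.
\]
Since $Zs=0$ and $|Z^It|\le t$, every weight $\rho=t^a\sigma^b$ satisfies $|Z^I\rho|\lesssim\rho$. Hence $|Z^{\le k}(\rho g)|\simeq\rho|Z^{\le k}g|$, and we move such weights across $Z^I$ freely. In particular, $\|t^{-a}\sigma^{-b}g\|_s\lesssim s^{-a}\|g\|_s$ for $a,b\ge0$.

\begin{lemma}[Sobolev and product estimates]\label{le:sob}
We have
\[
\sup_{\HH_s}|Z^{\le2}g|\lesssim\|g\|_s,\qquad \|gh\|_s\lesssim\|g\|_s\|h\|_s.
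\]
\end{lemma}

\begin{proof}
Fix $(t_0,x_0)\in\HH_s$. On the ball $\{|x-x_0|\le t_0/2\}$ of $\HH_s$ we have $t\simeq t_0$, and so $t_0^k|\underline\partial^kg|\lesssim|Z^{\le2}g|$ for $k\le2$. The embedding $H^2\subset L^\infty$, rescaled to this ball, gives
\[
|g(t_0,x_0)|\lesssim\big\|t^{-3/2}|Z^{\le2}g|\big\|_{L^2(\HH_s)}.
\]
Applying this to $Z^Ig$ with $|I|\le2$ proves the first bound. The second follows from the first, because in each term of the Leibniz expansion one factor carries at most two derivatives.
\end{proof}

Consider now the linear problem
\begin{equation}\label{eq:lin}
-\Box f=F\ \text{ in }\MM,\qquad (f,\pt f)|_{\HH_1}=(f_0,f_1).
\end{equation}
For $0\le\kappa\le\frac32$, define
\begin{align*}
D_\kappa(f)&=\|\langle x\rangle^{9/2+\kappa}\partial_x^{\le5}f_0\|+\|\langle x\rangle^{9/2+\kappa}\partial_x^{\le4}f_1\|,\\
\EE(s,f)&=\|t^{1/2}f\|_s+\|t\sigma^{1/2}\partial f\|_s.
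\end{align*}

\begin{lemma}[Energy estimate]\label{le:energy}
Let $D_0(f)<\infty$, and let $F$ be continuous with $\|t^2\sigma^{1/2}F\|_s$ locally bounded in $s\in[1,\infty)$. Then \eqref{eq:lin} has a $C^2$ solution, and
\[
\EE(s,f)\lesssim D_0(f)+\int_1^s\|t^2\sigma^{1/2}F\|_\tau\frac{\mathrm d\tau}\tau.
\]
\end{lemma}

\begin{proof}
Suppose first that $f_0,f_1,F$ are smooth and compactly supported. Then $f$ is smooth and vanishes for small $u$, so it has compact support on each $\HH_s$. For $|I|\le4$, let $g=Z^If$ and $G=Z^IF$. With $m=1+u^{-1}$,
\[
2mG\,\pt g=\pt\big(m|\partial g|^2\big)-\operatorname{div}\big(2m\,\pt g\,\nabla g\big)+u^{-2}\big(|\partial g|^2+2\pt g\,\partial_rg\big),
\]
and the last term is nonnegative. Integrate between two hyperboloids, using $\mathrm dt\dd x=(s/t)\dd s\dd x$. The flux through $\HH_s$ is
\[
e(s)^2=\int_{\HH_s}m\big((s/t)^2|\pt g|^2+|\underline\partial g|^2\big)\dd x,
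\]
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:e}
e(s)\le e(1)+\int_1^s\|m^{1/2}G\|_{L^2(\HH_\tau)}\dd\tau.
\end{equation}

We now identify the three terms. Since $m\simeq\sigma t/s^2$,
\[
m^{1/2}\,\frac st\simeq t^{-3/2}\cdot t\sigma^{1/2},\qquad m^{1/2}\simeq s^{-1}\,t^{-3/2}\cdot t^2\sigma^{1/2}.
\]
The second relation bounds the integrand in \eqref{eq:e} by $C\tau^{-1}\|t^2\sigma^{1/2}F\|_\tau$. The first, with $\partial_i=\underline\partial_i-(x_i/t)\pt$, shows that the sum of $e(s)$ over $|I|\le4$ controls $\|t\sigma^{1/2}\partial f\|_s$. This sum also controls $\|t^{1/2}f\|_s$, by Hardy's inequality
\[
\|g/t\|_{L^2(\HH_s)}\le\|g/r\|_{L^2(\HH_s)}\le2\|\underline\partial g\|_{L^2(\HH_s)}.
\]
On $\HH_1$ we have $m\simeq t=\langle x\rangle$ and $\partial f=(f_1,\nabla f_0-xf_1/t)$. Each $Z$ costs one factor of $\langle x\rangle$, so $e(1)\lesssim D_0(f)$.

The general case follows by density. By Lemma \ref{le:sob}, $Z^If$ and $Z^I\partial f$ converge locally uniformly for $|I|\le2$. Thus the limit is $C^1$ and $\underline\partial\partial f$ is continuous. The equation then shows that the second derivative transversal to $\HH_s$ is continuous as well.
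\end{proof}

Let $E=\delta(t-|x|)/(4\pi|x|)$ be the forward fundamental solution of $-\Box$. It is nonnegative, Lorentz invariant, and supported on the cone $\{t=|x|\}$. If $F$ is radial and supported in $\MM$, then integrating $4\partial_u\partial_v(r\,E*F)=rF$ gives the classical formula
\begin{equation}\label{eq:john}
(E*F)(u,v)=\frac1{4r}\int_u^v\int_0^u(rF)(u',y)\dd u'\dd y.
\end{equation}

\begin{lemma}[Pointwise estimates]\label{le:point}
The solution $f$ of Lemma \ref{le:energy} has the following properties.
\begin{enumerate}
\item[(i)] For $0\le\kappa\le\frac32$,
\[
|Z^{\le2}\partial f|\lesssim v^{-1}\sigma^{-1/2-\kappa}\Big(D_\kappa(f)+\int_1^\infty\|t^{2+\kappa}\sigma^{1/2}F\|_\tau\frac{\mathrm d\tau}\tau\Big).
\]
\item[(ii)] If $r|Z^{\le2}F|\le\sigma^{-3/2}b(v)$ on $\MM$, with $b\ge0$ continuous on $(0,\infty)$, then
\[
|Z^{\le2}f|\lesssim v^{-1}\sigma^{-1}D_{3/2}(f)+\Av_{[u,v]}b.
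\]
\end{enumerate}
\end{lemma}

\begin{proof}
Proof of (i). Lemmas \ref{le:sob} and \ref{le:energy} give the case $\kappa=0$, and hence all cases when $u\le1$. Fix a point with $u=u_0\ge1$. Let $\chi$ be a fixed smooth function that vanishes on $(-\infty,\frac18]$ and equals $1$ on $[\frac14,\infty)$. Let $f^\sharp$ solve \eqref{eq:lin} with $f_0,f_1,F$ multiplied by $\chi(t/u_0)$.

The data and source of $f-f^\sharp$ are supported in $\{t\le u_0/4\}\subset\{v\le u_0/2\}$. A future light cone with vertex in this set lies in $\{u\le u_0/2\}$. By the strong Huygens principle, that is, by the support property of $E$, we have $f=f^\sharp$ for $u>u_0/2$.

The function $\chi(t/u_0)$ has uniformly bounded $Z$-derivatives, and $1\lesssim(t/u_0)^\kappa$ on its support. Therefore
\[
D_0(f^\sharp)\lesssim u_0^{-\kappa}D_\kappa(f),\qquad \|t^2\sigma^{1/2}\chi(t/u_0)F\|_\tau\lesssim u_0^{-\kappa}\|t^{2+\kappa}\sigma^{1/2}F\|_\tau.
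\]
The case $\kappa=0$, applied to $f^\sharp$, completes the proof.

\smallskip
Proof of (ii). By linearity we may treat the data and the source separately. Let $|I|\le2$. If $F=0$, then (i) with $\kappa=\frac32$ gives
\[
|\pt Z^If|\lesssim t^{-1}(1+t-r)^{-2}D_{3/2}(f).
\]
Also $|Z^If|\lesssim t^{-1/2}D_0(f)$, by Lemmas \ref{le:sob} and \ref{le:energy}. Integrating from $t=+\infty$ at fixed $x$ gives the first term of the bound.

If the data vanish, then $Z^If=E*(\mathbf 1_\MM Z^IF)$ in $\MM$, because the fields $Z$ preserve both $E$ and $\MM$. As $E\ge0$, we may replace $Z^IF$ by the radial majorant $\sup_\omega|Z^IF|$. The second term now comes from \eqref{eq:john} and $\int_0^\infty(1+u')^{-3/2}\dd u'=2$.
\end{proof}

\subsection{Global existence and almost sharp decay}
Let $X$ be the Banach space of pairs $W=(\phi,\bar\psi)$ of $C^1$ functions on $\MM$ with finite norm
\[
\|W\|_X=\sup_{s\ge1}\big(s^{-1/8}\EE(s,\phi)+\EE(s,\bar\psi)\big).
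\]
The data of $\bar\psi$ are $(\psi_0+\frac12\phi_0^2,\ \psi_1+\phi_0\phi_1)$. Let $W^{\rm lin}(\dat)$ be the pair of free waves with the same data as $(\phi,\bar\psi)$. Since $H^4(\R^3)$ and $H^5(\R^3)$ are algebras, Lemma \ref{le:energy} shows that, on the unit ball of $\|\cdot\|_{(4)}$,
\begin{equation}\label{eq:datasize}
\begin{gathered}
D_{3/2}(\phi)+D_{3/2}(\bar\psi)\lesssim\|\dat\|_{(4)},\\
\|W^{\rm lin}(\dat')-W^{\rm lin}(\dat)\|_X\lesssim\|\dat'-\dat\|_{(4)}.
\end{gathered}
\end{equation}

\begin{proposition}[Global existence]\label{prop:exist}
If $\ep_0$ is small and $\|\dat\|_{(4)}<\ep<\ep_0$, then \eqref{eq:new} has a $C^2$ solution $W(\dat)$ with $\|W(\dat)\|_X\lesssim\ep$. For two such data, the nonlinear parts $W^{\rm nl}=W-W^{\rm lin}$ satisfy
\begin{equation}\label{eq:lip}
\|W^{\rm nl}(\dat')-W^{\rm nl}(\dat)\|_X\lesssim\ep\|\dat'-\dat\|_{(4)}.
\end{equation}
\end{proposition}

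\begin{proof}
Let $\|W\|_X\le R\le1$ and $p=\pt\bar\psi-\phi\,\pt\phi$. By Lemma \ref{le:sob} and $t\ge s$,
\begin{equation}\label{eq:n1}
\|t^{5/4}\sigma^{1/2}\phi\,\pt\phi\|_s\lesssim s^{-1/4}\|t^{1/2}\phi\|_s\|t\sigma^{1/2}\pt\phi\|_s\le R^2.
\end{equation}
Hence $\|t\sigma^{1/2}p\|_s\lesssim R$, and in the same way
\begin{equation}\label{eq:n2}
\begin{aligned}
\|t^2\sigma^{1/2}p^2\|_s&\lesssim\|t\sigma^{1/2}p\|_s^2\lesssim R^2,\\
\|t^{9/4}\sigma^{1/2}\phi p^2\|_s&\lesssim s^{-1/4}\|t^{1/2}\phi\|_s\|t^2\sigma^{1/2}p^2\|_s\lesssim R^3s^{-1/8}.
\end{aligned}
\end{equation}
Let $\TT(W)$ be the pair of solutions of \eqref{eq:lin} with zero data and sources $p^2$ and $\phi p^2$. Lemma \ref{le:energy} and $\ln s\lesssim s^{1/8}$ give $\|\TT(W)\|_X\lesssim R^2$. The above estimates are multilinear, so on the same ball they also give
\[
\|\TT(W')-\TT(W)\|_X\lesssim R\|W'-W\|_X.
\]
Take $R=C_0\ep$ with $C_0$ large, and then $\ep_0$ small. The map $W\mapsto W^{\rm lin}(\dat)+\TT(W)$ is a contraction of the closed ball of radius $R$, and its fixed point $W(\dat)$ solves \eqref{eq:new}. By \eqref{eq:datasize}, $\|W(\dat')-W(\dat)\|_X\lesssim\|\dat'-\dat\|_{(4)}$. Since $W^{\rm nl}=\TT(W)$, this implies \eqref{eq:lip}.
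\end{proof}

Because $\|\dat\|_{(4)}\le\|\dat\|_{(N)}$, the existence statement of Theorem \ref{thm:main} is proved. From now on $(\phi,\bar\psi)$ is this solution.

\begin{proposition}[Almost sharp decay]\label{prop:decay}
On $\MM$ we have
\begin{align}
|Z^{\le2}(\phi\,\pt\phi)|&\lesssim\ep^2v^{-5/4}\sigma^{-1/2},\label{eq:d0}\\
|Z^{\le2}p|&\lesssim\ep v^{-1}\sigma^{-3/4},\label{eq:d1}\\
|Z^{\le2}\phi|&\lesssim\ep\min\big\{\phi_L,\ (v\sigma)^{-1/2},\ r^{-1}\ln(1+v)\big\},\label{eq:d2}\\
|Z^{\le2}\bar\psi|&\lesssim\ep v^{-1}\sigma^{-1}\ln(2+u).\label{eq:d3}
\end{align}
\end{proposition}

\begin{proof}
Estimate \eqref{eq:d0} follows from \eqref{eq:n1} and Lemma \ref{le:sob}. By \eqref{eq:n2} and Lemma \ref{le:point}(i) with $\kappa=\frac14$, we have $|Z^{\le2}\partial\bar\psi|\lesssim\ep v^{-1}\sigma^{-3/4}$. Together with \eqref{eq:d0}, this gives \eqref{eq:d1}.

It follows that $r|Z^{\le2}(p^2)|\lesssim\ep^2\sigma^{-3/2}(1+v)^{-1}$. Lemma \ref{le:point}(ii) and \eqref{eq:av} yield
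\[
|Z^{\le2}\phi|\lesssim\ep\Av_{[u,v]}\frac1{1+y}=\frac\ep{2r}\ln\frac{1+v}{1+u},
\]
which implies the three bounds in \eqref{eq:d2}. In turn,
\[
r|Z^{\le2}(\phi p^2)|\lesssim\ep^3\sigma^{-3/2}(2+v)^{-2}\ln(2+v).
\]
Lemma \ref{le:point}(ii), and \eqref{eq:av} on $[2+u,2+v]$, give \eqref{eq:d3}.
\end{proof}

\section{Precise decay of the solution}\label{sec:precise}

\subsection{Transport form of the wave system}
Put $\Phi=r\phi$ and $\bar\Psi=r\bar\psi$. Let $f$ be $\phi$ or $\bar\psi$, and let $F=-\Box f$. In the coordinates $(u,v,\omega)$,
\begin{equation}\label{eq:uv}
4\partial_u\partial_v(rf)=rF+r^{-1}\Deltas f.
\end{equation}
On $\HH_1=\{u=1/v\}$ we have $v\simeq\langle x\rangle$. There \eqref{eq:datasize} and the Sobolev embedding give $|rf|+|\partial_v(rf)|\lesssim\ep v^{-2}$. Integrating \eqref{eq:uv} in $u$, at fixed $(v,\omega)$, we obtain
\begin{equation}\label{eq:transport}
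\begin{gathered}
\partial_v(rf)=\frac14\int_{1/v}^urF\dd u'+R_f+O(\ep v^{-2}),\\
R_f:=\frac14\int_{1/v}^ur^{-1}\Deltas f\dd u'.
\end{gathered}
\end{equation}
The term $R_f$ has zero spherical mean. By \eqref{eq:angular}, \eqref{eq:d2} and \eqref{eq:d3},
\begin{equation}\label{eq:R}
|R_\phi|\lesssim\ep v^{-3/2}(1+u)^{1/2},\qquad |R_{\bar\psi}|\lesssim\ep v^{-2}\ln^2(2+u).
\end{equation}

\begin{lemma}\label{le:n}
The limit $n(u,\omega)=\lim_{v\to+\infty}rp=\lim_{v\to+\infty}r\pt\bar\psi$ exists and is continuous on $(0,\infty)\times\mathbb S^2$. It satisfies $|n|\lesssim\ep(1+u)^{-3/4}$, and on $\MM$,
\begin{equation}\label{eq:p2}
p^2=4v^{-2}n^2+O\big(\ep^2v^{-9/4}\sigma^{-5/4}\big).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq:uv}, \eqref{eq:angular} and Proposition \ref{prop:decay}, we have $|\partial_u\partial_v\bar\Psi|\lesssim\ep v^{-7/4}$. Integration in $v$ shows that $\partial_u\bar\Psi=n+O(\ep v^{-3/4})$ for a continuous function $n(u,\omega)$. Integration in $u\le v$ from $\HH_1$ shows that $\partial_v\bar\Psi=O(\ep v^{-3/4})$. Hence, by \eqref{eq:d0},
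\begin{gather*}
r\pt\bar\psi=(\partial_u+\partial_v)\bar\Psi=n+O(\ep v^{-3/4}),\\
rp=r\pt\bar\psi-r\phi\,\pt\phi=n+O(\ep v^{-1/4}\sigma^{-1/2}).
\end{gather*}
The bound on $n$ now follows from \eqref{eq:d1}. Since $vp=2rp+up$ and $|up|\lesssim\ep v^{-1}\sigma^{1/4}$, we have
\[
|vp-2n|\lesssim\ep v^{-1/4}\sigma^{-1/2},\qquad |vp+2n|\lesssim\ep\sigma^{-3/4}.
\]
The product of these two bounds is \eqref{eq:p2}.
\end{proof}

Define
\[
A(u,\omega)=\frac12\int_0^un^2(u',\omega)\dd u'.
\]
Then $\cf_3=A(+\infty,\cdot)$, and Lemma \ref{le:n} gives
\begin{equation}\label{eq:A}
0\le A\lesssim\ep^2\min\{u,1\},\qquad |A-\cf_3|+|A^2-\cf_3^2|\lesssim\ep^2(1+u)^{-1/2}.
\end{equation}

\begin{proposition}\label{prop:key}
Let $v_0=\max\{u,1/u\}$. In all of $\MM$,
\begin{align}
\partial_v\Phi&=Av^{-1}+R_\phi+O(\ep v^{-5/4}),\label{eq:k1}\\
\Phi&=A\ln(v/v_0)+O(\ep),\label{eq:k2}\\
\partial_v\bar\Psi&=A^2v^{-2}\ln v+R_{\bar\psi}+O(\ep v^{-2}).\label{eq:k3}
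\end{align}
Moreover, $\cf_4=\cf_3^2$.
\end{proposition}

\begin{proof}
Write $r=\frac12(v-u)$. From \eqref{eq:p2} and $up^2\lesssim\ep^2v^{-2}\sigma^{-1/2}$ we get
\[
rp^2=2v^{-1}n^2+O(\ep^2v^{-5/4}\sigma^{-5/4}).
\]
The error is integrable in $u$, and $A(1/v,\omega)\lesssim\ep^2v^{-1}$. So \eqref{eq:transport} gives \eqref{eq:k1}.

The outgoing ray with fixed $(u,\omega)$ starts at $v=v_0$. It starts either on the axis, where $\Phi=0$, or on $\HH_1$, where $\Phi=O(\ep)$. Since $v_0\ge\frac12(1+u)$, the integral of $|R_\phi|+\ep v^{-5/4}$ over $[v_0,\infty)$ is $O(\ep)$ by \eqref{eq:R}. Integrating \eqref{eq:k1} proves \eqref{eq:k2}.

By \eqref{eq:k2} and \eqref{eq:A}, $\Phi=A\ln v+O(\ep\ln(2+u))$. Combining this with \eqref{eq:p2} and \eqref{eq:d1}, we find
\[
r\phi p^2=4An^2v^{-2}\ln v+O(\ep^3v^{-2}\sigma^{-5/4}).
\]
Since $An^2=\partial_u(A^2)$, another application of \eqref{eq:transport} gives \eqref{eq:k3}. Finally, $\Phi/\ln v\to A$ as $v\to+\infty$, so $\cf_4=\int_0^\infty An^2\dd u=\cf_3^2$.
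\end{proof}

In the rest of this section $u\ge2$, so that $v_0=u$ and $\sigma\simeq u$.

\subsection{Estimates in Region II}
Here $v\ge u+\exp(u^\delta)$, and hence $\ln v\ge\ln(v/u)\gtrsim u^\delta$. By \eqref{eq:k2} and \eqref{eq:A},
\[
|\phi-\cf_3\phi_L|\lesssim\ep\Big(u^{-1/2}+\frac1{\ln(v/u)}\Big)\phi_L\lesssim\ep u^{-\delta}\phi_L.
\]
Next, \eqref{eq:k3} and \eqref{eq:R} show that $\bar\Psi$ has a limit as $v\to+\infty$. This limit equals $(r\psi)(u,+\infty,\omega)$, because $r\phi^2\to0$ by \eqref{eq:d2}. Integrating \eqref{eq:k3} over $[v,\infty)$ and using \eqref{eq:A}, we obtain
\[
\big|\bar\Psi-(r\psi)(u,+\infty,\omega)+\cf_4v^{-1}\ln v\big|\lesssim\ep v^{-1}\big(\ln^2u+u^{-1/2}\ln v\big).
\]
In Region $\mathrm{II}$ the last bracket is $O(u^{-\delta/4}\ln v)$. This proves (ii).

\subsection{Precise decay for the zeroth-order mode}
Taking spherical means in \eqref{eq:k1} and \eqref{eq:k3} removes $R_\phi$ and $R_{\bar\psi}$. By \eqref{eq:A}, for $y\ge u$,
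\begin{align*}
\partial_v\Phi_{\ell=0}(u,y)&=\frac{\cf_1+O(\ep u^{-1/4})}{y},\\
\partial_v\bar\Psi_{\ell=0}(u,y)&=\cf_2\frac{\ln y-1}{y^2}+O\Big(\ep\,\frac{1+u^{-1/2}\ln y}{y^2}\Big).
\end{align*}
Since $rf$ vanishes on the axis, $f_{\ell=0}=2\Av_{[u,v]}\partial_v(rf_{\ell=0})(u,\cdot)$. So \eqref{eq:profiles} and \eqref{eq:av} give
\[
|\phi_{\ell=0}-\cf_1\phi_L|\lesssim\ep u^{-1/4}\phi_L,\qquad |\bar\psi_{\ell=0}-\cf_2\psi_L|\lesssim\ep(uv)^{-1}.
\]
We may replace $\bar\psi$ by $\psi$, because \eqref{eq:d2} implies
\begin{equation}\label{eq:diff}
|\psi-\bar\psi|=\tfrac12\phi^2\lesssim\ep^2(uv)^{-1}.
\end{equation}
This proves (iii).

\subsection{Estimates in Region I}
Here $r/t\le u^{-\delta}$. By \eqref{eq:angular}, \eqref{eq:d2} and \eqref{eq:d3},
\[
|\phi-\phi_{\ell=0}|\lesssim\ep u^{-\delta}\phi_L,\qquad |\bar\psi-\bar\psi_{\ell=0}|\lesssim\ep u^{-\delta}\frac{\ln u}{uv}\lesssim\frac\ep{uv}.
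\]
Combined with (iii) and \eqref{eq:diff}, this proves (i).

\section{Genericity of the sharp decay rates}\label{sec:generic}

Let $\mathfrak S=\{\|\dat\|_{(N)}<\ep\}$, and write $n_\dat$ for the function of Lemma \ref{le:n}. If $n_\dat\not\equiv0$, then by continuity $\cf_3$ and $\cf_4=\cf_3^2$ are both positive on a nonempty open subset of $\mathbb S^2$. As they are nonnegative, their means $\cf_1$ and $\cf_2$ are positive too. The next proposition therefore completes the proof of Theorem \ref{thm:main}.

\begin{proposition}
If $\ep_0$ is small enough, then $\{\dat\in\mathfrak S:n_\dat\not\equiv0\}$ is open and dense in $\mathfrak S$.
\end{proposition}

\begin{proof}
By Lemma \ref{le:sob}, every $W=(\phi,\bar\psi)\in X$ satisfies
\begin{equation}\label{eq:trace}
|r\pt\bar\psi|\lesssim\|W\|_X.
\end{equation}

\textbf{Step 1.} Openness. Recall that $n=\lim_{v\to+\infty}r\pt\bar\psi$. By \eqref{eq:trace}, \eqref{eq:datasize} and \eqref{eq:lip}, the map $\dat\mapsto n_\dat(u,\omega)$ is Lipschitz for each $(u,\omega)$. The set in question is thus a union of open sets.

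\smallskip
\textbf{Step 2.} Density. Fix, once and for all, $g\in C_c^\infty((1,3))$ with $g'(2)=1$, and let
\[
h=\frac{g(u)-g(v)}{r}.
\]
This is a smooth free wave, its data $(h_0,h_1)$ on $\HH_1$ are compactly supported, and $r\pt h\to g'(u)$ as $v\to+\infty$. Given $\dat\in\mathfrak S$, put $\dat_\lambda=\dat+\lambda(0,0,h_0,h_1)$. Then $\dat_\lambda\to\dat$ in $\|\cdot\|_{(N)}$ as $\lambda\to0$, so $\dat_\lambda\in\mathfrak S$ for small $\lambda$. Moreover,
\[
W^{\rm lin}(\dat_\lambda)-W^{\rm lin}(\dat)=(0,\lambda h).
\]
Apply \eqref{eq:trace} to $W^{\rm nl}(\dat_\lambda)-W^{\rm nl}(\dat)$, use \eqref{eq:lip}, and let $v\to+\infty$ along $u=2$. This gives
\[
|n_{\dat_\lambda}(2,\omega)-n_\dat(2,\omega)-\lambda|\le C\ep|\lambda|\le\tfrac12|\lambda|,
\]
provided $\ep_0\le(2C)^{-1}$, where $C$ is an absolute constant. Hence, if $n_\dat\equiv0$, then $n_{\dat_\lambda}\not\equiv0$ for every small $\lambda\ne0$.
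\end{proof}

\end{document}
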